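# A short proof of the classification of Dirac homogeneous spaces of Dirac groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jotz classified the Dirac homogeneous spaces of a Dirac groupoid $(G\rightrightarrows P,D)$ by Lagrangian subbundles of a vector bundle $B\to P$, which is a Courant algebroid when $D$ is closed. We give a short proof of the full theorem, including the construction of $B$, its bracket, and the action of bisections on it. We identify $B$ with a space of $D$-orbits, so that the classification amounts to taking a left and a right quotient. The bracket on $B$ comes from pulling $D$ back along the division map $(g,h)\mapsto gh^{-1}$.

## 1. Previous results and what is new

Drinfeld [Dr] classified the Poisson homogeneous spaces of a Poisson Lie group by Lagrangian subalgebras of its double. Liu, Weinstein and Xu [LWX2] extended this to Poisson groupoids, and Jotz [J1] extended it to Lie groups with a multiplicative Dirac structure. The common generalization, to the Dirac groupoids of Ortiz [O], is the main theorem of Jotz [J2, §4.3]. That is the theorem proved here.

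The only proof I know in this generality is Jotz's. Some of its computations are deferred to the thesis [J3]. A revised version of [J2] was published as [J4], which I have not been able to consult, so the comparison below refers to [J2].

For groups there are conceptual Dirac-geometric treatments, by Li-Bland and Meinrenken [LM2], Robinson [Rb] and Meinrenken [M1, M2]. These allow more general Courant algebroids, but they require the source map of $D$ to be injective on fibres. They do not cover the present theorem.

**What is new** is the proof, which has two main steps.

1. **$B$ is an orbit space** (Lemma 3). The action of bisections, the reconstruction of a homogeneous structure from its values along $P$, and the uniqueness of that structure all follow from this description. In [J2, §§3.6, 4.2, 4.3] they are separate theorems with separate computations.

2. **One identity gives the bracket** (Lemma 4). It holds because the pullback of $D$ along the division map is closed. It replaces the following steps of [J2]:
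   - the bracket calculus of star sections and the Lie algebroid of units (§3.3);
   - the decomposition of Lie derivatives of star sections (§3.4);
   - the case-by-case proof that the bracket on $B$ is well defined (§3.5);
   - the further bracket computation for closedness (§4.3).

The proof uses no flows and no connectedness assumption. In [J2] the theorem is stated for a general wide Lie subgroupoid $H$, but is deduced from a result that assumes $H$ has connected target fibres.

Several ideas are borrowed. Pulling back from $G/H$ to $G$ is the strategy of [LWX2] and [J2], and the reconstruction formula $D\cdot\mathfrak D$ is Jotz's. Letting a multiplicative Dirac structure act on its ambient Courant algebroid is central in [LM2, M1]. Lemma 1 is an elementary form of coisotropic reduction; compare [LWX2, §5], [Z] and [LM1]. Lemma 4 reflects the known compatibility of the Courant bracket with groupoid multiplication [O]. We prove all of these in the form we need. The only outside input is standard material on the Courant bracket and on Lie groupoids, recalled next.

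## 2. Definitions and statement

Manifolds are Hausdorff and second countable. Subbundles are smooth, with locally constant rank. A superscript $\circ$ denotes an annihilator.

### Courant algebroids

A *Courant algebroid* is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, a bundle map $\mathsf a:E\to TM$ called the anchor, and a bilinear bracket on sections, such that

$$
\begin{aligned}
&\text{(C1)}&& [x,[y,z]]=[[x,y],z]+[y,[x,z]],\\
&\text{(C2)}&& \mathsf a(x)\langle y,z\rangle=\langle[x,y],z\rangle+\langle y,[x,z]\rangle,\\
&\text{(C3)}&& \mathsf a(z)\langle x,y\rangle=\langle[x,y]+[y,x],z\rangle .
\end{aligned}
$$

Skew-symmetrizing the bracket gives the equivalent definition of [LWX1], which is the one used in [J2]; see [Ro].

A subbundle $L$ is *Lagrangian* if $L=L^\perp$, and *closed* if its sections are closed under the bracket. By (C3), the two bracket conventions agree on a Lagrangian subbundle.

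The standard example [C] is $\mathbb TM=TM\oplus T^*M$, with the projection to $TM$ as anchor and

$$
\langle(X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),\qquad
[(X,\alpha),(Y,\beta)]=([X,Y],\ \mathcal L_X\beta-\iota_Y\mathrm d\alpha).
$$

Following [J2], a *Dirac structure* on $M$ is a Lagrangian subbundle of $\mathbb TM$, **not necessarily closed**. The pullback of a Dirac structure $F$ along a surjective submersion $f$ is

$$f^!F=\{(v,f^*\alpha):(Tf(v),\alpha)\in F\}.$$

### The groupoid $\mathbb TG$

Let $G\rightrightarrows P$ be a Lie groupoid with source $s$, target $t$, and multiplication $m$ defined on $G^{(2)}=\{(g,h):s(g)=t(h)\}$. We regard $P$ as a submanifold of $G$, and put $AG=\ker Tt|_P$.

The tangent and cotangent groupoids ([CDW], [Ma, §11.3]) make $\mathbb TG$ a Lie groupoid whose units are $TP\oplus(TP)^\circ\subset\mathbb TG|_P$. Write $\mathbf s,\mathbf t$ for its source and target. We use three standard properties.

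**(G1)** The structure maps are vector bundle maps over those of $G$, and $\mathbf s,\mathbf t$ are onto on fibres. In particular $(x+x')(y+y')=xy+x'y'$ whenever the right side is defined, and $0_g0_h=0_{gh}$.

**(G2)** Over $(g,h)\in G^{(2)}$, the product $(v,\alpha)(w,\beta)$ is defined and equals $(u,\gamma)$ if and only if

$$
(v,w)\in T_{(g,h)}G^{(2)},\qquad u=Tm(v,w),\qquad m^*\gamma=\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\beta\ \text{ on }T_{(g,h)}G^{(2)}.
$$

**(G3)** $\ker\mathbf s=\ker Ts\oplus(\ker Tt)^\circ$ and $\ker\mathbf t=\ker Tt\oplus(\ker Ts)^\circ$. Thus $(\ker\mathbf t)^\perp=\ker\mathbf s$.

For two composable pairs over the same $(g,h)$, property (G2) gives

$$\langle xy,x'y'\rangle=\langle x,x'\rangle+\langle y,y'\rangle. \tag{1}$$

As in [J2], bisections may be local. A *bisection* is a section $\kappa$ of $t$ over an open subset of $P$ such that $s\circ\kappa$ is an open embedding. Every arrow of a Lie groupoid lies on a bisection [Ma, §1.4]. The right translation $R_\kappa(g)=g\,\kappa(s(g))$ is a diffeomorphism between open subsets of $G$. We write $\hat R_\kappa=(TR_\kappa,(TR_\kappa^{-1})^*)$ for its lift to $\mathbb TG$. Formulas involving $\kappa$ are meant on their natural domains.

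### Dirac groupoids and their homogeneous spaces

A *Dirac groupoid* is a Lie groupoid $G$ with a Dirac structure $D$ that is a subgroupoid of $\mathbb TG$. Put

$$
U=D\cap(TP\oplus(TP)^\circ),\qquad K=D\cap\ker\mathbf s,\qquad C=\mathbf t^{-1}(U),\qquad B=(C/K)|_P .
$$

Then $C|_P=U\oplus\ker\mathbf t|_P$. In the notation of [J2], $U=\mathfrak A(D)$, $K|_P=I^{\mathsf s}(D)$ and $B=\mathfrak B(D)$.

Let $H\subset G$ be a wide Lie subgroupoid such that $Q=G/H$ is a manifold and $q:G\to Q$ is a surjective submersion. Let $\Phi(g,g'H)=gg'H$ be the action of $G$ on $Q$. Then $\mathbb TG$ acts on $\mathbb TQ$ with moment map

$$\mathbf J(Tq(w),\beta)=\mathbf t(w,q^*\beta),$$

by the rule (G2) with $\Phi$ in place of $m$. We verify in §5 that this action exists. A Dirac structure $F$ on $Q$ is *$D$-homogeneous* if $\mathbf J(F)\subset U$ and $D\cdot F\subset F$.

**Theorem** (Jotz). *Let $(G,D)$ be a Dirac groupoid and let $H$ be as above.*

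**(a)** *$B$ is a vector bundle with a nondegenerate pairing induced from $\mathbb TG$. The bisections of $G$ act on $B$ on the right by*

$$\rho_\kappa(c+K)=\hat R_\kappa(dc)+K,$$

*where $c\in C_p$ and $d\in D_{\kappa(p)^{-1}}$ is any element with $\mathbf s(d)=\mathbf t(c)$.*

**(b)** *The map $F\mapsto\mathfrak D=(q^!F)|_P$ is a bijection from the $D$-homogeneous Dirac structures on $G/H$ onto the Lagrangian subbundles $\mathfrak D\subset\mathbb TG|_P$ such that*

$$(AH\oplus0)+K|_P\ \subset\ \mathfrak D\ \subset\ U\oplus\ker\mathbf t|_P$$

*and such that the Lagrangian subbundle $\mathfrak D/K\subset B$ is invariant under the bisections of $H$.*

**(c)** *Suppose $D$ is closed. Then $B$ is a Courant algebroid with anchor $(v,\alpha)+K\mapsto Ts(v)$ and bracket*

$$[\,x_1|_P+K,\ x_2|_P+K\,]=[x_1,x_2]|_P+K,$$

*where the $x_i$ are any sections of $C$ with $x_i(g)\in D\cdot x_i(s(g))$ for all $g$. Under the bijection in* (b), *$F$ is closed if and only if $\mathfrak D/K$ is closed in $B$.*

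The action in (a) is the one defined in [J2, §3.6]. The Courant algebroid in (c) is the one defined in [J2, §3.5], as we check at the end of §6.

## 3. A descent lemma

Let $f:M\to N$ be a surjective submersion, and let $E\to N$ be a vector bundle with a nondegenerate symmetric pairing. A *reduction over $f$* is a bundle map $\pi:W\to E$ covering $f$ such that:

- $W\subset\mathbb TM$ is a subbundle with $W^\perp\subset W$;
- on each fibre, $\pi$ is onto and preserves the pairing.

The fibrewise kernel of $\pi$ is then $W^\perp$. By a *level set* of $\pi$ we mean the preimage, in the whole of $W$, of a point of $E$.

A *lift* of $e\in\Gamma(E)$ is a section $x\in\Gamma(W)$ with $\pi\circ x=e\circ f$. Lifts exist because the surjection $W\to f^*E$ splits. By adding a section of $W^\perp$, one can make a lift pass through any given $w\in W_p$ with $\pi(w)=e(f(p))$.

For sections of $\mathbb TM$ we write

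$$\Theta(x_1,x_2,x_3)=\langle[x_1,x_2],x_3\rangle .$$

**Lemma 1.** *Let $\pi:W\to E$ be a reduction.*

(i) *The map $F\mapsto\pi^{-1}(F)$ is a bijection from the Lagrangian subbundles of $E$ onto the Dirac structures on $M$ that are unions of level sets of $\pi$.*

(ii) *Suppose $\Gamma(E)$ has a bracket such that $[x_1,x_2]$ lifts $[e_1,e_2]$ whenever each $x_i$ lifts $e_i$. Then $F$ is closed if and only if $\pi^{-1}(F)$ is closed.*

*Proof.* (i) A union of level sets is $L=\pi^{-1}(F)$ for a unique subset $F\subset E$. Since $\pi$ induces isometries $W_p/W_p^\perp\cong E_{f(p)}$, the set $L_p$ is a Lagrangian subspace exactly when $F_{f(p)}$ is. Since $W/W^\perp\cong f^*E$, the family $L$ is smooth exactly when $f^*F$ is. This is equivalent to smoothness of $F$, because $f$ has local sections.

(ii) On sections of $L=\pi^{-1}(F)$, the expression $\Theta$ is skew-symmetric by (C2) and (C3), and it is $C^\infty(M)$-linear in its last argument. So it is a tensor on $L$, and it vanishes exactly when $L$ is closed. Lifts $x_i$ of sections $e_i$ of $F$ pass through every point of $L$, and they satisfy

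$$\Theta(x_1,x_2,x_3)=f^*\langle[e_1,e_2],e_3\rangle .$$

The right side vanishes for all $e_i\in\Gamma(F)$ exactly when $F$ is closed. ∎

Every surjective submersion $f:M\to N$ gives a reduction

$$\pi_f:\ W_f=TM\oplus(\ker Tf)^\circ\longrightarrow\mathbb TN,\qquad(v,f^*\alpha)\mapsto(Tf(v),\alpha),$$

and $f^!F=\pi_f^{-1}(F)$. The lifts of $(X,\alpha)$ are the pairs $(X',f^*\alpha)$ with $X'$ $f$-related to $X$. The hypothesis of (ii) holds by naturality of the Cartan calculus. So we recover the familiar fact

$$F\text{ is closed}\iff f^!F\text{ is closed}. \tag{2}$$

## 4. $B$ is an orbit space: proof of (a)

**Lemma 2.** *The maps $\mathbf t:D_g\to U_{t(g)}$ and $\mathbf s:D_g\to U_{s(g)}$ are onto. Moreover $U$, $C$ and $K$ are subbundles, and $C^\perp=K\subset C$.*

*Proof.* Left multiplication by $0_g\in D$ is a linear isomorphism from $D_{s(g)}\cap\ker\mathbf t$ to $D_g\cap\ker\mathbf t$. By rank and nullity,

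$$\dim U_{s(g)}=\dim\mathbf t(D_{s(g)})=\dim\mathbf t(D_g)\le\dim U_{t(g)}.$$

The same inequality for $g^{-1}$ forces equality. So $\mathbf t$ is onto, and inversion gives the statement for $\mathbf s$.

The space $U$ is the image of the idempotent bundle map $\mathbf t:D|_P\to D|_P$, so it is a subbundle. Hence $C=\mathbf t^{-1}(U)$ is a subbundle too. By the surjectivity just proved, $C=D+\ker\mathbf t$. Then (G3) gives $C^\perp=D\cap\ker\mathbf s=K$, and $K\subset D\subset C$. ∎

Thus $B$ is a vector bundle with a nondegenerate pairing. The groupoid $D$ acts on $C$ by left multiplication, because $\mathbf t(dx)=\mathbf t(d)\in U$.

**Lemma 3.** *The quotient map $C|_P\to B$ extends to a reduction $\pi:C\to B$ over $s$ whose level sets are the $D$-orbits.*

*Proof.* Given $x\in C_g$, Lemma 2 provides $d\in D_g$ with $\mathbf t(d)=\mathbf t(x)$. Then $d^{-1}x\in C_{s(g)}$. So the orbit of $x$ meets $C|_P$, and it can do so only over the unit $s(g)$.

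For $p\in P$ and $x,y\in C_p$, we claim that $x\in Dy$ if and only if $x-y\in K$. Both conditions imply $\mathbf s(x)=\mathbf s(y)$. In that case (G1) gives

$$xy^{-1}=(x-y)\,0_p+yy^{-1}=(x-y)+\mathbf t(y).$$

Since $\mathbf t(y)\in D$, we have $xy^{-1}\in D$ exactly when $x-y\in D$. This proves the claim.

Each orbit therefore meets $C|_P$ in exactly one coset of $K$. So

$$\pi(x)=d^{-1}x+K\qquad(x\in C_g,\ d\in D_g,\ \mathbf t(d)=\mathbf t(x))$$

is well defined, and its level sets are the orbits.

By splitting the surjection $\mathbf t:D\to t^*U$, we may choose $d$ smoothly and linearly in $x$. Hence $\pi$ is a bundle map. It preserves the pairing by (1), because $D$ is isotropic. Finally, given $c\in C_{s(g)}$, choose $d\in D_g$ with $\mathbf s(d)=\mathbf t(c)$. Then $dc\in C_g$ and $\pi(dc)=c+K$, so $\pi$ is onto on each fibre. ∎

Now let $\kappa$ be a bisection. We have $t\circ R_\kappa=t$ and $R_\kappa(gh)=gR_\kappa(h)$. Transporting (G2) by the diffeomorphism $\mathrm{id}\times R_\kappa$ gives

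$$\hat R_\kappa(xy)=x\,\hat R_\kappa(y),\qquad\text{and in particular}\qquad\mathbf t\circ\hat R_\kappa=\mathbf t. \tag{3}$$

So $\hat R_\kappa$ preserves $C$ and sends $D$-orbits to $D$-orbits. The right action $\kappa\mapsto\hat R_\kappa$ therefore descends to a right action on $B$ by bundle maps $\rho_\kappa$, with

$$\rho_\kappa\circ\pi=\pi\circ\hat R_\kappa. \tag{4}$$

For $c$ and $d$ as in (a), we have $\pi(dc)=c+K$, and $\hat R_\kappa(dc)$ lies over a unit. So (4) gives the formula in (a). ∎

## 5. Two quotients: proof of (b)

We first describe the level sets of $\pi_q:W_q\to\mathbb TQ$. Put $V=W_q^\perp=\ker Tq\oplus0$. The fibres of $q$ are the left translates of the $t$-fibres of $H$, so

$$V\subset\ker\mathbf t,\qquad V|_P=AH\oplus0,\qquad V_{gh}=0_gV_h. \tag{5}$$

If $\kappa$ is a bisection of $H$, then $q\circ R_\kappa=q$. Hence $\hat R_\kappa$ preserves $W_q$, and $\pi_q\circ\hat R_\kappa=\pi_q$. Any two points of a fibre of $q$ are related by some such $R_\kappa$, since every arrow of $H$ lies on a bisection. Thus, for $y,y'\in W_q$,

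$$\pi_q(y')=\pi_q(y)\iff y'\in\hat R_\kappa(y)+V\ \text{ for some bisection }\kappa\text{ of }H. \tag{6}$$

Left multiplication by $x\in\mathbb T_gG$ preserves $W_q=V^\perp$. Indeed, for $y\in W_q$ and $v\in V$ over the same point, (1) gives $\langle xy,0_gv\rangle=\langle y,v\rangle=0$, and (5) applies.

By (3), (5) and (6), the map $\mathbf t$ is constant on the level sets of $\pi_q$. Left multiplication also respects these level sets, because

$$x(\hat R_\kappa(y)+v)=\hat R_\kappa(xy)+0_gv .$$

It therefore descends to an action of $\mathbb TG$ on $\mathbb TQ$:

$$\mathbf J(\pi_q(y))=\mathbf t(y),\qquad x\cdot\pi_q(y)=\pi_q(xy). \tag{7}$$

This is the action described in §2. Indeed, $\mathrm{id}\times q$ is a submersion and $\Phi\circ(\mathrm{id}\times q)=q\circ m$. So the tangent parts agree, and the equation $\Phi^*\gamma=\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\beta$ is equivalent to $m^*q^*\gamma=\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*q^*\beta$.

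Now consider the Dirac structures $L$ on $G$ that satisfy both of the following conditions.

- **(Left)** $L\subset C$ and $D\cdot L\subset L$.
- **(Right)** $V\subset L$, and $\hat R_\kappa(L)\subset L$ for every bisection $\kappa$ of $H$.

We describe this set in two ways.

*The quotient by $H$.* Since $L$ is Lagrangian, $V\subset L$ is equivalent to $L\subset W_q$. So by (6), condition (Right) says that $L$ is a union of level sets of $\pi_q$. By Lemma 1(i), this means that $L=q^!F$ for a unique Dirac structure $F$ on $Q$. By (7), condition (Left) then says exactly that $F$ is $D$-homogeneous.

*The quotient by $D$.* By Lemma 3, condition (Left) says that $L$ is a union of level sets of $\pi$. By Lemma 1(i), this means that $L=\pi^{-1}(\ell)$ for a unique Lagrangian subbundle $\ell\subset B$. By (4), $L$ is invariant under $\hat R_\kappa$ exactly when $\ell$ is invariant under $\rho_\kappa$. Since $V_g=0_gV_{s(g)}$ and $0_g\in D$, we have $V\subset L$ exactly when $AH\oplus0\subset L|_P$.

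Finally, the Lagrangian subbundles $\ell\subset B$ correspond bijectively, by $\ell=\mathfrak D/K$, to the Lagrangian subbundles $\mathfrak D\subset\mathbb TG|_P$ with $K|_P\subset\mathfrak D\subset C|_P$. Under this correspondence $\pi^{-1}(\ell)|_P=\mathfrak D$.

Comparing the two descriptions gives the bijection in (b). It is characterized by

$$q^!F=\pi^{-1}(\mathfrak D/K)=D\cdot\mathfrak D. \tag{8}$$

This proves (b). ∎

## 6. The division map: proof of (c)

Assume that $D$ is closed. In this section, lifts are taken with respect to $\pi:C\to B$. By Lemma 3, they are exactly the sections $x$ of $C$ with $x(g)\in D\cdot x(s(g))$ for all $g$, as in the statement of (c).

**Lemma 4.** *For $i=1,2,3$, let $x_i$ and $y_i$ be lifts of the same section $b_i$ of $B$. Then*

$$\Theta(x_1,x_2,x_3)(g)=\Theta(y_1,y_2,y_3)(h)\qquad\text{whenever }s(g)=s(h).$$

*Proof.* Let $S=\{(g,h):s(g)=s(h)\}$, with projections $r_1,r_2:S\to G$, and let $\delta(g,h)=gh^{-1}$. The diffeomorphism $(\delta,r_2):S\to G^{(2)}$ identifies the maps $\mathrm{pr}_1,\mathrm{pr}_2,m$ with $\delta,r_2,r_1$ respectively. In particular $\delta$ is a surjective submersion, so $\delta^!D$ is closed by (2).

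Write $x_i=(X_i,\alpha_i)$ and $y_i=(Y_i,\beta_i)$. For $(g,h)\in S$, the elements $x_i(g)$ and $y_i(h)$ have the same image under $\pi$. By Lemma 3,

$$x_i(g)=(v,\gamma)\,y_i(h)\quad\text{for some }(v,\gamma)\in D_{gh^{-1}}.$$

Read on $S$, the rule (G2) says that $Z_i(g,h):=(X_i(g),Y_i(h))$ is tangent to $S$, and that at $(g,h)$

$$T\delta(Z_i)=v,\qquad r_1^*\alpha_i-r_2^*\beta_i=\delta^*\gamma .$$

In other words,

$$z_i=(Z_i,\ r_1^*\alpha_i-r_2^*\beta_i)$$

is a smooth section of $\delta^!D$. Hence $\Theta(z_1,z_2,z_3)=0$.

On the other hand, the expression

$$\Theta(x_1,x_2,x_3)=\alpha_3([X_1,X_2])+(\mathcal L_{X_1}\alpha_2)(X_3)-\mathrm d\alpha_1(X_2,X_3)$$

is linear in the triple $(\alpha_1,\alpha_2,\alpha_3)$, and it is natural for related vector fields and pulled-back forms. The field $Z_i$ is $r_1$-related to $X_i$ and $r_2$-related to $Y_i$. Therefore

$$0=\Theta(z_1,z_2,z_3)=r_1^*\Theta(x_1,x_2,x_3)-r_2^*\Theta(y_1,y_2,y_3).\qquad∎$$

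**The bracket.** Let $x_1,x_2$ be lifts of $b_1,b_2$. Any section $k$ of $K$ is a lift of $0$, and so is the zero section. By Lemma 4,

$$\langle[x_1,x_2],k\rangle=\Theta(x_1,x_2,0)=0 .$$

Thus $[x_1,x_2]$ is a section of $K^\perp=C$. For any $b_3\in\Gamma(B)$ with lift $x_3$, we then have

$$\big\langle\pi([x_1,x_2](g)),\ b_3(s(g))\big\rangle=\Theta(x_1,x_2,x_3)(g).$$

By Lemma 4, the right side depends only on $b_1,b_2,b_3$ and $s(g)$. The pairing on $B$ is nondegenerate, so $\pi([x_1,x_2](g))$ depends only on $b_1,b_2$ and $s(g)$. Hence

$$[b_1,b_2]:=[x_1,x_2]|_P+K$$

is a well-defined smooth section of $B$, bilinear in $b_1,b_2$, and

$$[x_1,x_2]\ \text{ is a lift of }\ [b_1,b_2]. \tag{9}$$

**The axioms.** The map $(v,\alpha)\mapsto Ts(v)$ is a component of $\mathbf s$, so it is constant on $D$-orbits. It therefore descends to the anchor $\mathsf a:B\to TP$, and the vector part of a lift of $b$ is $s$-related to $\mathsf a(b)$. Lifts also satisfy $\langle x_1,x_2\rangle=s^*\langle b_1,b_2\rangle$.

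Apply the axioms of $\mathbb TG$ to lifts, and use (9). Each term of (C1) is a lift of the corresponding term for $B$. Each term of (C2) and (C3) is the pullback by $s$ of the corresponding term for $B$. So $B$ is a Courant algebroid.

**Closedness.** By (9), Lemma 1(ii) applies to $\pi$. Together with (2) and (8), it gives

$$F\text{ is closed}\iff q^!F=\pi^{-1}(\mathfrak D/K)\text{ is closed}\iff\mathfrak D/K\text{ is closed}.$$

This completes the proof of the theorem. ∎

**Agreement with Jotz's bracket.** In [J2, §3.5], a section of $C|_P$ is written $\bar\xi+\sigma$, with $\bar\xi\in\Gamma(U)$ and $\sigma\in\Gamma(\ker\mathbf t|_P)$. It is extended to $G$ as $\xi+\sigma^l$. Here $\xi\in\Gamma(D)$ extends $\bar\xi$ and satisfies $\mathbf s\circ\xi=\bar\xi\circ s$, and $\sigma^l(g)=0_g\,\sigma(s(g))$. The bracket on $B$ is defined there by restricting to $P$ the skew-symmetrized bracket of these extensions. By (G1),

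$$(\xi+\sigma^l)(g)=\xi(g)\cdot(\bar\xi+\sigma)(s(g)),$$

so these extensions are lifts in our sense. Jotz's bracket is therefore the skew-symmetrization of ours. The anchors and pairings agree by definition.
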